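\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Avg}{Avg}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathbb E}
\allowdisplaybreaks

\begin{document}

\title[Variance of divisor-like functions]{The variance of divisor-like multiplicative functions in short intervals and arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a multiplicative function with $f(p)=\beta$ on the primes, where $\beta$ is complex and $|\beta|>\sqrt2$. Under the Riemann hypothesis we prove that the variance of $f$ in intervals of length $H$ is $O(H(\log X)^{|\beta|^2-1})$ for all $H\le X^{1-\epsilon}$, and we evaluate it asymptotically for all $H=X^{o(1)}$. For the divisor functions $d_k$ this gives the upper bound predicted by Keating, Rodgers, Roditty-Gershon and Rudnick in the whole range of their conjecture. It also gives their asymptotic formula for $H=X^\delta$, with relative error $O(\delta^{k^2/2-1})+o(1)$. Under the generalized Riemann hypothesis we prove smoothed analogues for progressions to a single prime modulus. No estimate for additive divisor sums is used.
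\end{abstract}

\maketitle

\section{Introduction}

The long averages of the classical multiplicative functions are known with great precision, but their fluctuations over short intervals are not. Write $\sum_{n\le x}f(n)=M_f(x)+\Delta_f(x)$, where $M_f$ is the smooth main term (see Section~\ref{sec:mean}). The basic measure of these fluctuations is the variance
\[
\Var_f(X;H):=\frac1X\int_X^{2X}|\Delta_f(x+H)-\Delta_f(x)|^2\,dx .
\]
There are precise conjectures for this quantity when $f$ is the M\"obius function or the $k$-fold divisor function $d_k$. They reflect the statistics of the zeros of $\zeta(s)$. We first recall what is known.

\subsubsection*{Work of Gorodetsky, Matom\"aki, Radziwi\l\l\ and Rodgers, and of Darbar and Das}
The variance of the squarefree integers was evaluated in \cite{GMRR} for $H\le X^{6/11-\epsilon}$. Darbar and Das \cite{DD} extended the method to functions $f(n)=\sum_{d^k\mid n}h(d)$ with $h(d)$ of size about $d^{-\alpha}$, provided that $\alpha+k>3/2$. Their class contains $\phi(n)/n$ and the indicator of the $k$-free integers. All of these functions are close to periodic ones. The divisor functions correspond to the excluded case $k=1$, $\alpha=0$, and they are among the motivating problems of \cite{DD}. This case is the subject of the present paper.

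\subsubsection*{Work of Keating, Rodgers, Roditty-Gershon and Rudnick}
On the basis of a theorem over $\mathbb F_q[t]$, it is conjectured in \cite[Conjecture 1.1]{KRRR} that for $H=X^\delta$ with $0<\delta<1-1/k$,
\begin{equation}\label{KRRR}
\Var_{d_k}(X;H)\sim a_k\mathcal P_k(\delta)H(\log X)^{k^2-1},\qquad
a_k=\prod_p\Big(1-\frac1p\Big)^{k^2}\sum_{j\ge0}\frac{d_k(p^j)^2}{p^j}.
\end{equation}
Here $\mathcal P_k$ is an explicit piecewise polynomial. By \cite[Theorem 1.6]{KRRR},
\begin{equation}\label{Pk}
\mathcal P_k(\delta)=\frac1{(k^2-1)!}+O\big(\delta^{(k-1)^2}\big).
\end{equation}
The case $k=2$ is known through the Vorono\"{\i} formula; see Ivi\'c \cite{Ivic}. For $k\ge3$, Lester \cite{Lester} proved a version of \eqref{KRRR} for the longest intervals, $\delta>1-1/(k-1)$, under the Lindel\"of hypothesis. For shorter intervals even the order of magnitude was not known. Under the Riemann hypothesis (RH), Milinovich and Turnage-Butterbaugh \cite{MT} obtained the bound $H(\log X)^{k^2+o(1)}$, and Harper's theorem \cite{Harper} removes the $o(1)$.

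The difficulty appears when the square is expanded. The off-diagonal terms are the sums $\sum_n d_k(n)d_k(n+j)$ with $0<j\le H$, and their average is needed with a relative error of about $(\log X)^{(k-1)^2}/H$. Upper bound sieves \cite{Henriot} suffice when $H=o((\log X)^{(k-1)^2})$. For $k\ge3$, the known results on average over $j$, such as \cite{MRT}, are far from saving a factor $H$ once $H$ exceeds all powers of $\log X$.

\medskip
We assume RH for short intervals, and the generalized Riemann hypothesis (GRH) for Dirichlet $L$-functions for progressions. A proof of both, with a Lean formalization, was announced in November 2026; see \cite{Banks}. We have not checked it, and we keep the hypotheses in our statements. If it is accepted, everything below is unconditional.

\subsection{The variance of the $k$-fold divisor function in short intervals}
Our first application is a special case of Theorem~\ref{thm:SI}.

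\begin{corollary}\label{cor:dk}
Assume RH. Let $k\ge3$ and $0<\epsilon<1$. Uniformly for $2\le H\le X^{1-\epsilon}$, with $\delta=\log H/\log X$, we have
\[
\Var_{d_k}(X;H)=\frac{a_k}{(k^2-1)!}H(\log X)^{k^2-1}\bigg(1+O\Big(\delta^{k^2/2-1}+\frac1{\log X}\Big)\bigg).
\]
In particular:
\begin{enumerate}
\item[(a)] $\Var_{d_k}(X;H)\ll H(\log X)^{k^2-1}$ throughout this range;
\item[(b)] $\Var_{d_k}(X;H)\asymp H(\log X)^{k^2-1}$ for $2\le H\le X^{\delta_k}$, for some $\delta_k>0$;
\item[(c)] the asymptotic formula \eqref{KRRR} holds whenever $2\le H\le X^{o(1)}$.
\end{enumerate}
\end{corollary}

\begin{remark}
Since $(k-1)^2\ge k^2/2-1$, the corollary and \eqref{Pk} show that \eqref{KRRR} holds for small $\delta$ with relative error $O(\delta^{k^2/2-1})+o(1)$. For $k=3$ this error is $O(\delta^{7/2})+o(1)$, while the first correction predicted by the conjecture has order $\delta^4$. We do not prove \eqref{KRRR} exactly for a fixed $\delta>0$.
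\end{remark}

\subsection{The variance of the $k$-fold divisor function in arithmetic progressions}
For a prime $q$ and a smooth function $W$ with compact support in $(0,1)$, put
\[
\Var_f(X;q,W):=\frac1{q-1}\sum_{a=1}^{q-1}\bigg|\sum_{n\equiv a\,(\mathrm{mod}\ q)}f(n)W\Big(\frac nX\Big)-\frac1{q-1}\sum_{q\nmid n}f(n)W\Big(\frac nX\Big)\bigg|^2 .
\]
The analogue of \eqref{KRRR} is \cite[Conjecture 3.3]{KRRR}, and it concerns the range $q<X<q^k$. For a single modulus, smoothed versions are known when $X>q^{k-1+\epsilon}$ (Kowalski and Ricotta \cite{KR}, Nguyen \cite{Nguyen}). Rodgers and Soundararajan \cite{RS} treated $X$ close to $q$ with an additional average over $q$. The next result needs no such average.

\begin{corollary}\label{cor:AP}
Assume GRH. Let $k\ge2$ and $0<\epsilon<1$, and let $W\ne0$. Uniformly for primes $X^\epsilon\le q\le X/2$, with $\delta=\log(X/q)/\log X$, we have
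\[
\Var_{d_k}(X;q,W)=\frac{a_k\|W\|_2^2}{(k^2-1)!}\,\frac Xq(\log X)^{k^2-1}\bigg(1+O\Big(\delta^{k^2/2-1}+\frac1{\log X}\Big)\bigg).
\]
\end{corollary}

\subsection{The variance of $\beta^{\omega(n)}$ and of $\mu*\mu$}
The method uses neither positivity of the coefficients nor a summation formula for them. It therefore applies to oscillating functions too. Let $\omega(n)$ be the number of distinct prime factors of $n$.

\begin{corollary}\label{cor:osc}
Assume RH, and let $2\le H\le X^{o(1)}$. For every complex $\beta$ with $|\beta|>\sqrt2$,
\[
\Var_{\beta^{\omega(n)}}(X;H)\sim\frac{H(\log X)^{|\beta|^2-1}}{\Gamma(|\beta|^2)}\prod_p\Big(1-\frac1p\Big)^{|\beta|^2}\Big(1+\frac{|\beta|^2}{p-1}\Big).
\]
Moreover,
\[
\frac1X\int_X^{2X}\Big|\sum_{x<n\le x+H}(\mu*\mu)(n)\Big|^2dx\sim\frac{H(\log X)^3}{6}\prod_p\Big(1-\frac1p\Big)^4\Big(1+\frac4p+\frac1{p^2}\Big).
\]
\end{corollary}

\section{Variance for a class of divisor-like multiplicative functions}

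\subsection{The class $\mathcal D_\beta$}
For $\beta\in\mathbb C$, let $\mathcal D_\beta$ be the set of multiplicative functions $f$ such that
\[
f(p)=\beta\ \text{ for all but finitely many primes }p,\qquad |f(p^a)|\le(a+1)^B\ \text{ for all }p\text{ and }a,
\]
for some $B=B(f)$. The class contains $\beta^{\omega(n)}$, $\mu^2(n)\beta^{\omega(n)}$ and the coefficients of $\zeta(s)^\beta$. Also $d(n)^j\in\mathcal D_{2^j}$, $d(n^2)\in\mathcal D_3$ and $\mu*\mu\in\mathcal D_{-2}$. Throughout the paper we put
\[
\kappa:=|\beta|^2\qquad\text{and assume that}\qquad\kappa>2.
\]

\subsection{Mean values for the class $\mathcal D_\beta$}\label{sec:mean}
If $g\in\mathcal D_z$ is non-negative and $z>0$, the Selberg--Delange theorem \cite[Chapter II.5]{Ten} gives, for every fixed $N\ge1$ and $x\ge2$,
\begin{equation}\label{SD}
\sum_{n\le x}g(n)=x\sum_{j<N}c_j(\log x)^{z-1-j}+O\big(x(\log x)^{z-1-N}\big),
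\end{equation}
where $c_0=\Gamma(z)^{-1}\prod_p(1-1/p)^z\sum_{a\ge0}g(p^a)p^{-a}$. We apply this to $|f|\in\mathcal D_{|\beta|}$ and to $|f|^2\in\mathcal D_\kappa$.

The series $F(s)=\sum f(n)n^{-s}$ is $\zeta(s)^\beta$ times an Euler product which converges absolutely for $\Re s>1/2$. Under RH it continues to this half-plane, slit along $(1/2,1]$. Fix $0<\epsilon<1$ and put $\sigma_0=1/2+\epsilon/100$. Let $\mathcal H$ be the Hankel contour which starts at $\sigma_0$, winds once positively around $1$ and returns to $\sigma_0$. We define
\[
M_f(x):=\frac1{2\pi i}\int_{\mathcal H}F(s)\frac{x^s}s\,ds .
\]
For integer $\beta$ this is the usual residue at $s=1$.

Under RH we have $\log\zeta(\sigma+it)=o(\log|t|)$ uniformly for $\sigma\ge\sigma_0$, by \cite[Theorem 14.2]{Tit}. Perron's formula then gives the first of the estimates
\begin{equation}\label{mean}
\Delta_f(x)\ll x^{1/2+\epsilon/50},\qquad x^jM_f^{(j+1)}(x)\ll_j(\log x)^{|\beta|-1}\qquad(x\ge3,\ j\ge0).
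\end{equation}
The second follows on taking the loop of $\mathcal H$ to have radius $\asymp1/\log x$, since $F(s)\ll|s-1|^{-|\beta|}$ on $\mathcal H$.

\subsection{Main results on variances}
Both theorems compare the variance with its diagonal part.

\begin{theorem}\label{thm:SI}
Assume RH. Let $f\in\mathcal D_\beta$ with $\kappa=|\beta|^2>2$, and let $0<\epsilon<1$. For large $X$, uniformly for $2\le H\le X^{1-\epsilon}$,
\[
\Var_f(X;H)=\frac HX\sum_{X<n\le2X}|f(n)|^2+O\Big(H(\log X)^{\frac\kappa2}\big\{(\log H)^{\frac\kappa2-1}+(\log\log X)^{\frac\kappa2+2}\big\}\Big).
\]
In particular $\Var_f(X;H)\ll H(\log X)^{\kappa-1}$, and the first term is an asymptotic for the variance when $H=X^{o(1)}$.
\end{theorem}

\begin{theorem}\label{thm:AP}
Let $f$ and $\epsilon$ be as above, and let $W$ be smooth with compact support in $(0,1)$. Let $q$ be a prime with $X^\epsilon\le q\le X/2$, and put $H=X/q$. Assume GRH for the non-principal characters modulo $q$. Then
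\[
\Var_f(X;q,W)=\frac1{q-1}\sum_n\Big|f(n)W\Big(\frac nX\Big)\Big|^2+O\Big(H(\log X)^{\frac\kappa2}(\log H)^{\frac\kappa2-1}\Big).
\]
\end{theorem}

\begin{remark}
The error term has the right shape when $\beta=2$. Indeed, for $H=X^\delta$ with $0<\delta<1/2$, the variance of $d(n)$ is asymptotic to $\pi^{-2}H\log^3(X/H^2)$ by \cite{Ivic}. This differs from the diagonal by $\asymp H(\log X)^2\log H$.
\end{remark}

\begin{remark}
Some restriction on $\beta$ is necessary, since the variance of $\mu^2\in\mathcal D_1$ has order $H^{1/2}$ for $H\le X^{1/2}$ by \cite{GMRR}. Our method gives no asymptotic formula for $|\beta|\le\sqrt2$, and so none for the M\"obius function. The hypothesis in Theorem~\ref{thm:SI} is also necessary: the theorem for $\mu*\mu$ implies RH (see the Appendix).
\end{remark}

\subsection{Essence of the paper}
We hold the ratio $T=X/H$ fixed and let the position of the interval vary. So we study the normalized variance $V(Z)$ for intervals of length $Z/T$ near $Z$. When $Z\le T$, such an interval contains at most one integer, and $V(Z)$ is easy to compute. The aim is to extrapolate from there to $Z=X$.

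As a function of $\log Z$, the variance is essentially the Fourier transform in $u$ of the correlation between $F(\frac12+it)$ and $F(\frac12+it+iu)$ for $t\asymp T$. We show that for $|u|\le1$ this correlation is at most of size
\[
(\log X)^{\kappa/2}\min(\log X,1/|u|)^{\kappa/2}.
\]
When $\kappa>2$, its mass is concentrated at $|u|\ll1/\log X$. Hence $V(Z)$ varies smoothly on the scale of $\log X$, with about $\kappa/2-1$ derivatives. A finite difference of high order then expresses $V(X)$ through $V(X/H),V(X/H^2),\dots$, all of which lie in the easy range.

For $f=d_k$ the correlation bound is a known estimate for shifted moments. It is due to Ng, Shen and Wong \cite{NSW} and Curran \cite{Curran}, after Chandee \cite{Chandee}, and to Szab\'o \cite{Szabo} for characters. These works rest on the method of Soundararajan \cite{Sound} and Harper \cite{Harper}. The use of shifted moments to pass just beyond the range of an asymptotic formula goes back to Soundararajan and Young \cite{SY}.

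For general $\beta$ we cannot work with $F$ on the critical line, where it may be singular. We replace $F$ by a product of truncated exponentials which has the same coefficients up to $X^2$. This product is controlled by a local count of zeros. Following Selberg \cite{Sel}, that count is in turn bounded by a short sum over primes. We then use Harper's iteration, in the form given by Heap, Radziwi\l\l\ and Soundararajan \cite{HRS}. All of this is proved in full below.

\subsection{Organization of the paper}
Section~\ref{sec:par} fixes notation, and Section~\ref{sec:prep} states two propositions. They are proved in Sections~\ref{sec:P1} and~\ref{sec:P2}. The theorems and corollaries are deduced in Section~\ref{sec:main}. The Appendix contains the converse implication.

\section{Parameters used in the proofs}\label{sec:par}

We take $X$ large, and write $\LL=\log X$ and $h=\log H$. Fix $0<\eta<1$ and let $X^\eta\le Q\le X^2$. Implied constants, and constants denoted by $C$, may depend on $f$, $\epsilon$, $\eta$ and on fixed weight functions.

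We treat two families of completely multiplicative functions $\chi$ together.
\begin{itemize}
\item[(I)] $\chi(n)=n^{-it}$, and $\Avg$ is the mean over $Q\le|t|\le2Q$. Here we assume RH.
\item[(II)] $Q=q$ is prime, $\chi$ is a non-principal character modulo $q$, and $\Avg=\frac1{q-1}\sum_{\chi\ne\chi_0}$. Here we assume GRH for these characters.
\end{itemize}
Put $\chi_\tau(n)=\chi(n)n^{-i\tau}$. Let $\xi$ be the random completely multiplicative function whose values $\xi(p)$ are independent and uniform on the unit circle. By the mean value theorem \cite[Theorem 9.1]{IK} in case (I), and by orthogonality in case (II),
\begin{equation}\label{MVT}
\Avg\Big|\sum_{n<Q}b_n\chi(n)\Big|^2\ll\sum_{n<Q}|b_n|^2=\EE\Big|\sum_{n<Q}b_n\xi(n)\Big|^2 .
\end{equation}

We also put
\[
\mathcal B(u)=\min(\LL,1/|u|)+\log(2+|u|),\qquad m=\lceil\kappa/2\rceil,\qquad Z_i=XH^{-i}.
\]
For a function $V$ of $Z$ we define the difference
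\[
\nabla V=\sum_{i=0}^m(-1)^i\binom miV(Z_i).
\]
It is used only when $H\le X^{1/(2m)}$, in which case $X^{1/2}\le Z_i\le X$.

\section{Preparation for proving Theorem \ref{thm:SI} and Theorem \ref{thm:AP}}\label{sec:prep}

The first proposition provides the substitute for $F$ on the critical line.

\begin{proposition}\label{P1}
There is a sequence $\widetilde f$, depending on $X$, such that $\widetilde f(n)=f(n)$ for $n\le X^2$ and $\sum_n|\widetilde f(n)|n^{-1/2}\ll e^{\LL^2}$, with the following property. If $\widetilde F(\chi)=\sum_n\widetilde f(n)\chi(n)n^{-1/2}$, then in both families
\[
\Avg\big|\widetilde F(\chi_\tau)\widetilde F(\chi_{\tau'})\big|\ll\big(\LL\,\mathcal B(\tau-\tau')\big)^{\kappa/2}\qquad(|\tau|,|\tau'|\le Q/2).
\]
\end{proposition}

The second concerns Dirichlet polynomials which may be much longer than $Q$. For a fixed smooth function $W$ with compact support in $(0,\infty)$, let
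\[
G_Z(\chi,u)=\sum_n\frac{f(n)\chi(n)}{\sqrt n}\Big(\frac nZ\Big)^{-iu}W\Big(\frac nZ\Big).
\]

\begin{proposition}\label{P2}
The following hold in both families.
\begin{enumerate}
\item[(a)] For $1\le Z\le X$ we have $\Avg|G_Z(\chi,0)|^2\ll\LL^{\kappa-1}$.
\item[(b)] For $2\le H\le X^{1/(2m)}$ and $|u|\le Q/4$ we have
\[
\Avg\Big|\nabla\big(G_Z(\chi,0)\overline{G_Z(\chi,u)}\big)\Big|\ll\LL^{\kappa/2}\bigg(\frac{h^{\kappa/2-1}}{1+u^2}+\log^{\kappa/2}(2+|u|)\bigg).
\]
\end{enumerate}
\end{proposition}

\section{Proof of Proposition \ref{P1}}\label{sec:P1}

\subsection{A product of truncated exponentials}
Put $c(p)=\beta$ and $c(p^2)=f(p^2)-\beta^2/2$, and let $c(n)=0$ otherwise. Define $f_0$ by
\[
F(s)=\Big(\sum_nf_0(n)n^{-s}\Big)\exp\Big(\sum_nc(n)n^{-s}\Big).
\]
Then $f_0$ is multiplicative, and $f_0(p)=f_0(p^2)=0$ for all but finitely many $p$. The bound on $f(p^a)$ now gives $\sum_n|f_0(n)|n^{-1/2}<\infty$.

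Fix a smooth non-increasing function $\varphi$ which equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. The function $\varphi_0(v)=\varphi(v)-\varphi(2v)$ is supported in $[1/2,2]$. Let
\[
\ell_j=2^{j+1},\qquad y_j=X^{4/\ell_j},\qquad P_j(\chi)=\sum_n\frac{c(n)\chi(n)}{\sqrt n}\varphi_0\Big(\frac{\log n}{\log y_j}\Big)\qquad(0\le j\le J),
\]
where $J\ll\log\LL$ is the largest index with $y_J^2\ge2$. The sum $P_j$ is supported on $y_j^{1/2}\le n\le y_j^2$, and the weights telescope:
\begin{equation}\label{P}
P(\chi):=\sum_{j=0}^JP_j(\chi)=\sum_n\frac{c(n)\chi(n)}{\sqrt n}\varphi\Big(\frac{\log n}{2\LL}\Big).
\end{equation}
Write $E_K(w)=\sum_{a\le K}w^a/a!$. We define $\widetilde f$ as the sequence of coefficients of
\[
\widetilde F(\chi)=\Big(\sum_n\frac{f_0(n)\chi(n)}{\sqrt n}\Big)\prod_{j=0}^JE_{\ell_j}(P_j(\chi)).
\]
If $a>\ell_j$, then $P_j^a$ is supported on $n>X^2$. The weight in \eqref{P} equals $1$ for $n\le X^2$. Hence $\widetilde f(n)=f(n)$ for $n\le X^2$.

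The absolute values of the terms of $P_j$ add up to at most $Cy_j$, and $E_{\ell_j}(Cy_j)\le e^Cy_j^{\ell_j}=e^CX^4$. Therefore $\sum|\widetilde f(n)|n^{-1/2}\ll e^{\LL^2}$.

\subsection{Application of the explicit formula}
Let $\nu=\eta/30$, and put
\[
g_1(v)=\max(1-|v|,0)\,(1+e^{-i\pi v}),\qquad
S_j(\chi)=\sum_{p\le y_j^\nu}\frac{\chi(p)}{\sqrt p}\,\frac{\log p}{\nu\log y_j}\,g_1\Big(\frac{\log p}{\nu\log y_j}\Big).
\]
The next lemma bounds all of $P_0,\dots,P_j$ by this one short sum.

\begin{lemma}\label{lem:EF}
For $\chi$ in either family, $|\tau|\le Q/2$ and $0\le i\le j\le J$, we have
\[
P_i(\chi_\tau)\ll\ell_j+|S_j(\chi_\tau)|.
\]
\end{lemma}

\begin{proof}
In case (I), put $t_0=t+\tau$ and let $\gamma$ run over the ordinates of the non-trivial zeros of $\zeta(s)$. In case (II), put $t_0=\tau$ and use the zeros of $L(s,\chi)$. Write $\widehat g(z)=\int g(v)e^{izv}dv$. We take either
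\[
g(v)=\varphi_0(v)/v,\quad y=y_i,\qquad\text{or}\qquad g=g_1,\quad y=y_j^\nu .
\]
In both cases $1\ll\log y\le2\LL$, and $\widehat g(z)\ll(1+z^2)^{-1}$ for real $z$. Weil's explicit formula \cite[Theorem 12.13]{MV}, applied to $g(v/\log y)e^{-it_0v}/\log y$, gives
\begin{multline}\label{EF}
\sum_\gamma\widehat g\big((\gamma-t_0)\log y\big)\\
=-\frac1{\log y}\sum_p\frac{\log p}{\sqrt p}\bigg\{g\Big(\frac{\log p}{\log y}\Big)\chi_\tau(p)+g\Big(-\frac{\log p}{\log y}\Big)\overline{\chi_\tau(p)}\bigg\}+O\Big(\frac{\LL}{\log y}\Big).
\end{multline}
Indeed, the conductor and the gamma factor contribute
\[
\ll\int|\widehat g((z-t_0)\log y)|\log(Q+|z|)\,dz\ll\LL/\log y,
\]
and the higher prime powers contribute $O(1)$. In case (I) there are also the polar terms $\widehat g((-t_0\pm i/2)\log y)$, with $|t_0|\ge Q/2$. For the first choice of $g$ they are $\ll_AyQ^{-A}\ll1$, because $g$ is smooth. For the second they are $\ll y^{1/2}Q^{-2}\ll1$, because $y\le Q$.

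Let $N(y)=\sum_\gamma(1+(\gamma-t_0)^2\log^2y)^{-1}$, which decreases with $y>1$. The prime squares contribute $O(1)$ to $P_i$. So \eqref{EF} with the first choice gives
\[
P_i(\chi_\tau)\ll N(y_i)+\ell_i\le N(y_j^\nu)+\ell_j .
\]
For real $z$ we have
\[
\widehat g_1(z)=\frac{4\sin^2(z/2)}{z^2}+\frac{4\cos^2(z/2)}{(z-\pi)^2}\ge\frac4{(|z|+\pi)^2},
\]
and also $g_1(-v)=\overline{g_1(v)}$. So \eqref{EF} with the second choice gives $N(y_j^\nu)\ll|S_j(\chi_\tau)|+\ell_j$.
\end{proof}

\subsection{A majorant by short Dirichlet polynomials}
Put
\[
U_j=2^{3j/4},\qquad K_j=\lceil10U_j\rceil,\qquad m_j=\lceil\nu2^j\rceil .
\]
Fix an integer $r\ge1$ so large that $4\sum_{i>r}K_i2^{-i}\le\nu$, that $2^{2-r}\le\nu$, and that $K_i\le\ell_i$ for $i>r$. For $r\le j\le J$ define
\[
\mathcal E_j=\prod_{j<i\le J}E_{K_i}(P_i/2),\qquad B_r=1,\qquad B_j=(P_j/U_j)^{m_j}\quad(j>r).
\]
The Dirichlet polynomials $\mathcal E_j$, $B_j$ and $S_j^{\ell_j}$ have lengths at most $X^\nu$, $X^{5\nu}$ and $X^{4\nu}$ respectively.

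\begin{lemma}\label{lem:maj}
There is a constant $C$ such that, for $\chi$ in either family and $|\tau|\le Q/2$, we have $\widetilde F(\chi_\tau)\ll\mathcal M(\chi_\tau)$, where
\[
\mathcal M:=\sum_{j=r}^Je^{C\ell_j}|\mathcal E_jB_j|^2\big(1+|S_j/\ell_j|^{2\ell_j}\big).
\]
\end{lemma}

\begin{proof}
Since $\sum_{a>K}|w|^a/a!\le e^{e|w|-K}$, every complex $w$ satisfies
\begin{equation}\label{Taylor}
|E_K(w)e^{-w}-1|\le e^{4|w|-K}.
\end{equation}
Let $j$ be the largest index in $(r,J]$ with $|P_j|>U_j$, and let $j=r$ if there is none. Then $|B_j|\ge1$.

For $i>j$, \eqref{Taylor} shows that $E_{\ell_i}(P_i)e^{-P_i}$ and $E_{K_i}(P_i/2)e^{-P_i/2}$ are both within $e^{-6U_i}$ of $1$. Hence
\[
\prod_{i>j}|E_{\ell_i}(P_i)|\ll|\mathcal E_j|^2 .
\]

For $i\le j$, put $R=\max_{i\le j}|P_i|$. For $\lambda\ge1$ we have $E_\ell(R)\le\lambda^\ell e^{R/\lambda}$. The choice $\lambda=1+R/\ell$ gives
\[
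|E_{\ell_i}(P_i)|\le\big(e(1+R/\ell_i)\big)^{\ell_i}\le\big(2^{j-i}e(1+R/\ell_j)\big)^{\ell_i}.
\]
Both $\sum_{i\le j}\ell_i$ and $\sum_{i\le j}(j-i)\ell_i$ are at most $2\ell_j$. By Lemma~\ref{lem:EF}, it follows that
\[
\prod_{i\le j}|E_{\ell_i}(P_i)|\le\big(2e(1+R/\ell_j)\big)^{2\ell_j}\le e^{C\ell_j}\big(1+|S_j/\ell_j|^{2\ell_j}\big).
\]
The factor involving $f_0$ is bounded, and the lemma follows.
\end{proof}

\subsection{The mean value of the majorant}
The product $\mathcal M(\chi_\tau)\mathcal M(\chi_{\tau'})$ is a sum of squared moduli of Dirichlet polynomials in $\chi$, each of length at most $X^{20\nu}<Q$. By Lemma~\ref{lem:maj} and \eqref{MVT},
\begin{equation}\label{model}
\Avg\big|\widetilde F(\chi_\tau)\widetilde F(\chi_{\tau'})\big|\ll\EE\big[\mathcal M(\xi_\tau)\mathcal M(\xi_{\tau'})\big].
\end{equation}
We estimate the right side by a change of measure.

\medskip\noindent\textbf{Step 1} (\emph{The new measure}).
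Let $\mathcal W=|\exp(P(\xi_\tau)+P(\xi_{\tau'}))|$. By \eqref{P}, this is a finite product of the independent factors
\[
\mathcal W_p=\exp\Re\big(\alpha_p\xi(p)+\alpha_p'\xi(p)^2\big),\qquad
\alpha_p=\beta\,\varphi\Big(\frac{\log p}{2\LL}\Big)\frac{p^{-i\tau}+p^{-i\tau'}}{\sqrt p},\qquad\alpha'_p\ll\frac1p .
\]
A Taylor expansion gives $\EE\mathcal W_p=\exp(|\alpha_p|^2/4+O(p^{-3/2}))$. With $u=\tau-\tau'$, we obtain
\begin{equation}\label{EW}
\EE\mathcal W\asymp\exp\bigg(\frac\kappa2\sum_{p\le X}\frac{1+\cos(u\log p)}p\bigg)\asymp\Big(\LL\,\big|\zeta(1+1/\LL+iu)\big|\Big)^{\kappa/2}\ll(\LL\,\mathcal B(u))^{\kappa/2}.
\end{equation}

Let $\EE'$ and $\|\cdot\|_a$ denote expectation and the $L^a$ norm for the probability measure with density $\mathcal W/\EE\mathcal W$. Under this measure the $\xi(p)$ are still independent, and $\EE'\xi(p)\ll p^{-1/2}$.

Let $Y$ be any $P_i$ or $S_j$, evaluated at $\xi_\tau$ or $\xi_{\tau'}$. Then $Y=\sum_pb_p\xi(p)+O(1)$, where $\sum|b_p|^2\ll1$ and $\sum|b_p|p^{-1/2}\ll1$, uniformly in the index. So $\EE'Y\ll1$, and Hoeffding's inequality gives
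\begin{equation}\label{subG}
\EE'e^{a|Y|}\le e^{Ca^2},\qquad\|Y\|_a\ll\sqrt a\qquad(a\ge1).
\end{equation}

\medskip\noindent\textbf{Step 2} (\emph{H\"older's inequality}).
We claim that $\|\mathcal Me^{-P}\|_2\ll1$, at each of $\xi_\tau$ and $\xi_{\tau'}$. In absolute value, the $j$-th term of $\mathcal Me^{-P}$ is $e^{C\ell_j}$ times the product of
\[
I_1=\prod_{i>j}\big|E_{K_i}(P_i/2)e^{-P_i/2}\big|^2,\quad I_2=\prod_{i\le j}|e^{-P_i}|,\quad I_3=|B_j|^2,\quad I_4=1+|S_j/\ell_j|^{2\ell_j}.
\]
We bound each factor in $L^8$ using \eqref{subG}.

For $I_1$ we use \eqref{Taylor} and H\"older's inequality with the exponents $32i^2$, whose reciprocals add up to less than $1/16$. This gives
\[
\|I_1\|_8\le\prod_{i>j}\big\|1+e^{2|P_i|-K_i}\big\|_{32i^2}^2\le\prod_{i>r}\big(1+e^{Ci^2-K_i}\big)^2\ll1 .
\]
Next,
\[
\|I_2\|_8\le\prod_{i\le j}\big\|e^{|P_i|}\big\|_{8(j+1)}\le e^{C(j+1)^2},\qquad\|I_4\|_8\le1+(C/\ell_j)^{\ell_j}\ll1 .
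\]
Finally, for $j>r$ we have $\nu2^j\le m_j\le2^j$, and so
\[
\|I_3\|_8\le\big(Cm_j/U_j^2\big)^{m_j}\le\big(C2^{-j/2}\big)^{m_j}\le\exp\big(C2^j-\nu j2^j/4\big).
\]
Summing over $j$, we get
\[
\|\mathcal Me^{-P}\|_2\ll e^{C2^r}+\sum_{j>r}\exp\big(C2^j-\nu j2^j/4\big)\ll1,
\]
as claimed. By the Cauchy--Schwarz inequality, the right side of \eqref{model} is
\[
\EE\mathcal W\cdot\EE'\big|(\mathcal Me^{-P})(\xi_\tau)\,(\mathcal Me^{-P})(\xi_{\tau'})\big|\ll\EE\mathcal W .
\]
Together with \eqref{EW}, this proves Proposition~\ref{P1}. \qed

\section{Proof of Proposition \ref{P2}}\label{sec:P2}

We first express $G_Z$ through $\widetilde F$. Some care is needed, since $\widetilde f$ is large beyond $X^2$.

\begin{lemma}\label{lem:Mellin}
There is a function $w$, supported in $[-Q/4,Q/4]$ and satisfying $w(v)\ll_A(1+|v|)^{-A}$ for every $A$, such that for $1\le Z\le X$ and all real $u$,
\[
G_Z(\chi,u)=\int\widetilde F(\chi_{u+v})Z^{i(u+v)}w(v)\,dv+O(X^{-10}).
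\]
\end{lemma}

\begin{proof}
Write $W(y)=\int w_0(v)y^{-iv}dv$, where $w_0$ decays faster than any power. Choose a Gevrey function $W_1$, with compact support in $(0,\infty)$, which equals $1$ on the support of $W$. We may choose it so that $W_1(y)=\int w_1(v)y^{-iv}dv$ with $w_1(v)\ll\exp(-|v|^{1/2})$.

Let $w$ be the convolution of the restrictions of $w_0$ and $w_1$ to $|v|\le Q/8$. It has the stated support and decay. Uniformly for $y>0$,
\begin{align*}
\int w(v)y^{-iv}dv&=\big(W(y)+O(X^{-20})\big)\big(W_1(y)+O(e^{-Q^{1/3}})\big)\\
&=W(y)+O\big(X^{-20}|W_1(y)|+e^{-Q^{1/3}}\big).
\end{align*}
Take $y=n/Z$, multiply by $\widetilde f(n)\chi(n)n^{-1/2}(n/Z)^{-iu}$ and sum over $n$. On the support of $W_1(n/Z)$ we have $n\ll X$, and so $\widetilde f(n)=f(n)$. The total error is $O(X^{-19}+e^{\LL^2-Q^{1/3}})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
Since $G_Z\ll X$, the lemma gives
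\[
G_Z(\chi,0)\overline{G_Z(\chi,u)}=\iint\widetilde F(\chi_v)\overline{\widetilde F(\chi_{u+v'})}\,Z^{-iz}w(v)\overline{w(v')}\,dv\,dv'+O(X^{-9}),
\]
where $z=u+v'-v$. The integral depends on $Z$ only through $Z^{-iz}$, and both shifts are at most $Q/2$ in absolute value. We also have
\[
\int|w(v)w(v+z-u)|\,dv\ll(1+|z-u|)^{-2}.
\]

For (a), take $u=0$. Proposition~\ref{P1} and the condition $\kappa>2$ give
\[
\Avg|G_Z(\chi,0)|^2\ll\LL^{\kappa/2}\int\frac{\mathcal B(z)^{\kappa/2}}{1+z^2}\,dz\ll\LL^{\kappa-1}.
\]

For (b), note that $|\nabla Z^{-iz}|=|1-H^{iz}|^m\ll\min(1,h|z|)^m$. So the left side of (b) is
\[
\ll\LL^{\kappa/2}\int\frac{\mathcal B(z)^{\kappa/2}\min(1,h|z|)^m}{(1+|z-u|)^2}\,dz+X^{-9}.
\]
The range $|z|>1$ contributes $O(\log^{\kappa/2}(2+|u|))$ to the integral. The range $|z|\le1$ contributes
\[
\ll\frac1{1+u^2}\int_0^\infty z^{-\kappa/2}\min(1,hz)^m\,dz\ll\frac{h^{\kappa/2-1}}{1+u^2},
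\]
because $1<\kappa/2\le m$.
\end{proof}

\section{Proof of main theorems and corollaries}\label{sec:main}

The extrapolation step is common to both theorems.

\begin{lemma}\label{lem:extra}
Let $2\le H\le X^{1/(2m)}$. Let $\Psi$ be smooth, supported in a fixed compact subset of $(0,\infty)$, with $\int|\Psi'|\ll1$. Put $D(Z)=Z^{-1}\sum_n|f(n)|^2\Psi(n/Z)$. If a function $V$ satisfies
\[
V(Z_i)=D(Z_i)+O(\LL^{2|\beta|-2})\qquad(1\le i\le m),
\]
then $V(X)=D(X)+\nabla V+O(\LL^{\kappa/2}h^{\kappa/2-1})$.
\end{lemma}

\begin{proof}
Apply \eqref{SD} to $|f|^2$ with $N=\lceil\kappa\rceil$. By partial summation,
\[
D(Z)=-\int y\,\Pi(\log Z+\log y)\Psi'(y)\,dy+O(1),\qquad\Pi(v)=\sum_{j<N}c_jv^{\kappa-1-j}.
\]
For $v\asymp\LL$ we have $\Pi^{(m)}(v)\ll\LL^{\kappa-1-m}$. Since $h\le\LL$ and $m\ge\kappa/2$, it follows that
\[
\nabla D\ll h^m\LL^{\kappa-1-m}+1\ll\LL^{\kappa/2}h^{\kappa/2-1}.
\]
By hypothesis, $\nabla V-\nabla D=V(X)-D(X)+O(\LL^{2|\beta|-2})$. Finally $2|\beta|-2\le\kappa/2$, because $(|\beta|-2)^2\ge0$.
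\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:AP}]
Use family (II) with $\eta=\epsilon$, and define $G_Z$ with the weight $y^{1/2}W(y)$. Let $V(Z)=\Avg|G_Z(\chi,0)|^2$. By orthogonality,
\[
\Var_f(X;q,W)=\frac X{q-1}V(X).
\]
If $H>X^{1/(2m)}$, the error term in the theorem is $\gg H\LL^{\kappa-1}$. The result then follows from Proposition~\ref{P2}(a) and \eqref{SD}.

Suppose that $H\le X^{1/(2m)}$. For $i\ge1$ we have $Z_i\le q$, so only $n<q$ occur in $G_{Z_i}$. With $\Psi=|W|^2$, orthogonality and \eqref{SD} give
\[
V(Z_i)=D(Z_i)-\frac1{(q-1)Z_i}\Big|\sum_nf(n)W(n/Z_i)\Big|^2=D(Z_i)+O(\LL^{2|\beta|-2}).
\]
Proposition~\ref{P2}(b) with $u=0$ gives $\nabla V\ll\LL^{\kappa/2}h^{\kappa/2-1}$. Now apply Lemma~\ref{lem:extra}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SI}]
Use family (I) with $\eta=\epsilon/10$. Put
\[
\theta=H/X,\qquad T=1/\theta\ge X^\epsilon,\qquad Y=\LL^{2\kappa}.
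\]
For $X^{1/2}\le Z\le X$ and $1/2\le y\le3$, let
\[
R_Z(y)=\Delta_f(Zy+\theta Z)-\Delta_f(Zy),
\]
so that $\Var_f(X;H)=\int_1^2|R_X(y)|^2dy$. The number $\theta$ stays fixed as $Z$ varies.

\medskip\noindent\textbf{Step 1} (\emph{The upper bound}).
Fix a smooth $W$ with compact support in $(0,\infty)$ which equals $1$ on $[1/2,4]$. Define
\[
A_Z(t)=\sum_n\frac{f(n)}{\sqrt n}\Big(\frac nZ\Big)^{-it}W\Big(\frac nZ\Big),\qquad
A_Z^*(t)=\int\frac1{\sqrt v}\Big(\frac vZ\Big)^{-it}W\Big(\frac vZ\Big)\,d\Delta_f(v).
\]
The first bound in \eqref{mean} and partial summation give $A_Z^*(t)\ll(1+|t|)X^{\epsilon/50}$. Hence
\begin{equation}\label{low}
\int_{|t|\le X^\eta}|A_Z^*(t)|^2dt\ll X^{\epsilon/2}.
\end{equation}
For $|t|\ge X^\eta$, the second bound in \eqref{mean} and repeated integration by parts give $A_Z^*(t)=A_Z(t)+O(X^{-10}t^{-2})$. Moreover
\begin{equation}\label{mid}
\int_{Q\le|t|\le2Q}|A_Z(t)|^2dt\ll Q\LL^{\kappa-1}\qquad(Q\ge X^\eta).
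\end{equation}
This is Proposition~\ref{P2}(a) when $Q\le X^2$. For $Q>X^2$ it follows from the mean value theorem and \eqref{SD}.

Write $s=\frac12+it$. For $\mathcal S\subseteq\mathbb R$ put
\[
R^{\mathcal S}_Z(y)=\frac1{2\pi}\int_{\mathcal S}A_Z^*(t)\frac{(y+\theta)^s-y^s}s\,dt,
\]
as an element of $L^2([1/2,3])$. The function $y\mapsto\int_0^{Zy}W(v/Z)\,d\Delta_f(v)$ has Mellin transform $Z^{1/2}A_Z^*(t)/s$ against $y^{-s-1}dy$. Therefore $R_Z=Z^{1/2}R_Z^{\mathbb R}$.

We apply Plancherel's theorem in two ways: to the two powers separately, and after writing the kernel as $\int_0^\theta(y+v)^{s-1}dv$. This gives
\[
\|R_Z^{\mathcal S}\|^2\ll\min\bigg(\int_{\mathcal S}\frac{|A_Z^*(t)|^2}{|s|^2}\,dt,\ \theta^2\int_{\mathcal S}|A_Z^*(t)|^2dt\bigg).
\]
Let $\mathcal T=\{t:T/Y\le|t|\le TY\}$. Use the second bound for $|t|\le T$ and the first for $|t|>T$. From \eqref{low} and \eqref{mid} we obtain
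\begin{equation}\label{tails}
\|R_Z^{\mathbb R}\|^2\ll\theta\LL^{\kappa-1},\qquad\|R_Z^{\mathbb R\setminus\mathcal T}\|^2\ll\theta\LL^{\kappa-1}/Y .
\end{equation}
In particular $\Var_f(X;H)\ll H\LL^{\kappa-1}$. With \eqref{SD}, this proves the theorem when $H>X^{1/(2m)}$. From now on we assume that $H\le X^{1/(2m)}$.

\medskip\noindent\textbf{Step 2} (\emph{The finite difference}).
Let $\Psi$ be a smooth majorant or minorant of the indicator of $[1,2]$, with $0\le\Psi\le1$. We choose it to agree with that indicator except within $1/Y$ of the endpoints, and to satisfy $\Psi^{(j)}\ll_jY^j$. Then $\int|\Psi'|\ll1$. Put
\[
V(Z)=\frac1{\theta Z}\int\Psi(y)|R_Z(y)|^2dy .
\]
Write $((y+\theta)^s-y^s)/s=y^{it}\rho_t(y)$, so that $\rho_t(y)=y^{1/2}((1+\theta/y)^s-1)/s$. With $\lambda_t=1+\theta|t|$, direct differentiation shows that
\begin{equation}\label{rho}
\rho_t^{(j)}(y)\ll_j\theta\lambda_t^{j-1}\qquad(j\ge0,\ 1/2\le y\le3).
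\end{equation}
By \eqref{tails}, the Cauchy--Schwarz inequality and the choice of $Y$,
\begin{equation}\label{double}
V(Z)=\frac1{4\pi^2\theta}\iint_{t,\,t+u\in\mathcal T}A_Z(t)\overline{A_Z(t+u)}\,\mathcal K(t,u)\,dt\,du+O(1),
\end{equation}
where
\[
\mathcal K(t,u)=\int\Psi(y)\rho_t(y)\overline{\rho_{t+u}(y)}\,y^{-iu}dy .
\]
Neither $\mathcal K$ nor the domain of integration depends on $Z$.

Four integrations by parts and \eqref{rho} give $\mathcal K\ll\theta^2Y^4u^{-4}$. By \eqref{mid} and the Cauchy--Schwarz inequality, the range $|u|>Y^3$ contributes
\[
\ll\theta Y^{-5}\cdot TY\LL^{\kappa-1}\ll1
\]
to \eqref{double}. For $|u|\le Y^3$ we have $\lambda_{t+u}\asymp\lambda_t$. The trivial bound and one integration by parts then give
\[
\mathcal K(t,u)\ll\theta^2\lambda_t^{-2}\min(1,\lambda_t/|u|).
\]

For $\chi(n)=n^{-it}$ we have $A_Z(t)\overline{A_Z(t+u)}=G_Z(\chi,0)\overline{G_Z(\chi,u)}$. Apply $\nabla$ to \eqref{double}, take absolute values, and cover $\mathcal T$ by dyadic ranges $Q\le|t|\le2Q$. Proposition~\ref{P2}(b) gives
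\[
\nabla V\ll1+\LL^{\kappa/2}\sum_Q\frac{\theta Q}{\lambda_Q^2}\int_{|u|\le Y^3}\min\Big(1,\frac{\lambda_Q}{|u|}\Big)\bigg(\frac{h^{\kappa/2-1}}{1+u^2}+(\log Y)^{\kappa/2}\bigg)du .
\]
The integral is $\ll h^{\kappa/2-1}+\lambda_Q(\log Y)^{\kappa/2+1}$. Also $\sum_Q\theta Q\lambda_Q^{-2}\ll1$ and $\sum_Q\theta Q\lambda_Q^{-1}\ll\log Y$. Hence
\begin{equation}\label{nablaV}
\nabla V\ll\LL^{\kappa/2}\big(h^{\kappa/2-1}+(\log\LL)^{\kappa/2+2}\big).
\end{equation}

\medskip\noindent\textbf{Step 3} (\emph{Intervals containing at most one integer}).
Let $Z=Z_i$ with $i\ge1$, so that $\theta Z=H^{1-i}\le1$. By \eqref{mean},
\[
R_Z(y)=\sum_{Zy<n\le Zy+\theta Z}f(n)+O(\theta Z\LL^{|\beta|-1}),
\]
and the sum has at most one term. A given $n$ occurs exactly when $n/Z-\theta\le y<n/Z$. The integral of $\Psi$ over this range is $\theta\Psi(n/Z)+O(\theta^2Y)$. Expanding the square and applying \eqref{SD} to $|f|$ and $|f|^2$, we get
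\[
V(Z)=D(Z)+O\big(\theta Y\LL^{\kappa-1}+\theta Z\LL^{2|\beta|-2}\big)=D(Z)+O(\LL^{2|\beta|-2}).
\]
Lemma~\ref{lem:extra} now shows that $V(X)-D(X)$ satisfies the bound in \eqref{nablaV}.

By \eqref{SD} with $N=\lceil\kappa\rceil$,
\[
D(X)=\frac1X\sum_{X<n\le2X}|f(n)|^2+O(\LL^{\kappa-1}/Y+1).
\]
Finally, $\Var_f(X;H)/H$ lies between the values of $V(X)$ for the minorant and for the majorant. This completes the proof.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:dk}, \ref{cor:AP} and \ref{cor:osc}]
By \eqref{SD} and partial summation,
\begin{align*}
\frac1X\sum_{X<n\le2X}|f(n)|^2&=c_0\LL^{\kappa-1}+O(\LL^{\kappa-2}),\\
\frac1X\sum_n|f(n)W(n/X)|^2&=c_0\|W\|_2^2\LL^{\kappa-1}+O(\LL^{\kappa-2}),
\end{align*}
where $c_0>0$ is the constant attached to $|f|^2$. We insert these into the two theorems and note that $\LL^{\kappa/2}h^{\kappa/2-1}=\delta^{\kappa/2-1}\LL^{\kappa-1}$.

For $d_k$ we have $\kappa=k^2$ and $c_0=a_k/(k^2-1)!$. When $k\ge3$, the term $\LL^{\kappa/2}(\log\LL)^{\kappa/2+2}$ is $O(\LL^{\kappa-2})$. For $\beta^{\omega(n)}$ and $\mu*\mu$, the formula for $c_0$ gives the constants in Corollary~\ref{cor:osc}. Lastly $M_{\mu*\mu}=0$, because $\zeta(s)^{-2}$ is holomorphic at $s=1$.
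\end{proof}

\section{Appendix}

\subsection{Necessity of the Riemann hypothesis}
The following converse is in the spirit of \cite[Theorem 3]{GMRR}.

\begin{proposition}
Let $f=\mu*\mu$. Then RH holds if and only if, for every $0<\epsilon<1$,
\[
\frac1X\int_X^{2X}\Big|\sum_{x<n\le x+H}f(n)\Big|^2dx\ll_\epsilon H(\log X)^3\qquad(2\le H\le X^{1-\epsilon}).
\]
\end{proposition}

\begin{proof}
One direction is Theorem~\ref{thm:SI}. For the other, take $H=X^{1-\epsilon}$ and $\theta=H/X$. Let $W$ be smooth with compact support in $(1,2)$, and define the averaging operator $Ag(y)=\theta^{-1}\int_{y-\theta}^yg(v)\,dv$.

Put $N=\lceil2/\epsilon\rceil$ and $g=\sum_{j<N}(1-A)^jW$. For large $X$, the function $g$ is bounded and supported in $[1,2]$. Moreover $Ag=W-(1-A)^NW=W+O(\theta^N)$. By the Cauchy--Schwarz inequality and the hypothesis,
\[
\sum_nf(n)W\Big(\frac nX\Big)=\frac1H\int g\Big(\frac xX\Big)\sum_{x<n\le x+H}f(n)\,dx+O(1)\ll X^{1/2+\epsilon}.
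\]
This holds for every $\epsilon$. Taking the Mellin transform in $X$, we see that $\zeta(s)^{-2}\int W(y)y^{s-1}dy$ is holomorphic for $\Re s>1/2$. For any given $s$, we can choose $W$ so that the integral does not vanish at $s$. Hence $\zeta$ has no zero in this half-plane.
\end{proof}

\end{document}
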